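\documentclass[a4paper,10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\newcommand{\F}{\mathbb{F}}
\newcommand{\PP}{\mathbb{P}}

\title[Jumps and Weierstrass semigroups for HKG-covers]{Ramification jumps and Weierstrass semigroups for Harbater--Katz--Gabber covers: a correction and a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Karanikolopoulos and Kontogeorgis stated that, for every $p$-group Galois cover $X\to\PP^1$ with a single ramified point, the ramification groups are the kernels of the actions on Riemann--Roch spaces, and that the jumps give the generators of the Weierstrass semigroup. We show that this is false in every odd characteristic, so it cannot be proved at full strength. We characterize the covers for which it is true and prove it for all of them by a short argument. They include all cyclic covers.
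\end{abstract}

\maketitle

\section{Introduction}

Throughout, $k$ is an algebraically closed field of characteristic $p>0$, and $X$ is a smooth projective curve over $k$ with genus $g$ and function field $F$. We are given a nontrivial finite $p$-group $G$ of automorphisms of $X$ which fixes a point $P$, acts freely elsewhere, and has quotient $\PP^1$. We then call $X\to X/G$ an \emph{HKG-cover}. Harbater \cite{Har} and Katz--Gabber \cite{Katz} showed that every faithful action of a finite $p$-group on $k[[t]]$ arises in this way.

Kontogeorgis \cite{Kon} expressed the ramification jumps at a fixed point as differences of pole numbers. For cyclic HKG-covers, Karanikolopoulos and Kontogeorgis \cite{KK10} computed the Weierstrass semigroup $H(P)$ from Madden's standard form \cite{Mad}. Their later article \cite[Theorems 13 and 14]{KK} asserts the same description for every $G$, provided $p\geq5$ and $g\geq2$. It also identifies the ramification filtration with the \emph{representation filtration}, formed by the kernels of $G$ on the spaces $L(mP)$. These assertions are used in \cite{KT1,KT2}.

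\emph{Both theorems are false as stated.} In characteristic $5$, the cover
\[
y^5-y=x^7,\qquad w^5-w=x^{12}
\]
has two ramification jumps but only one representation jump. Its semigroup is $\langle25,32,35\rangle$, where the stated theorem gives $\langle25,32\rangle$. We know of no earlier correction.

This note therefore does not prove the original statement. Its aims are:
\begin{enumerate}
\item[(I)] to show by explicit examples which assertions fail;
\item[(II)] to find a necessary and sufficient condition for the two theorems to hold together, and to give a short proof of both under that condition;
\item[(III)] to verify the condition, for a class of covers containing the cyclic ones, from the ramification filtration alone.
\end{enumerate}

The proof for (II) consists of one estimate on pole orders and one count of gaps. It uses no result of \cite{KK}, and needs no restriction on $p$ or $g$. Both ingredients are classical. The estimate is essentially \cite[Lemma 11.83]{HKT} and also underlies \cite{Kon,KK}. The count is the genus computation for telescopic semigroups \cite[Lemma 6.5]{KP}, applied as in \cite{GK}. For (III) we use the reduction of an Artin--Schreier generator to standard form, as in Madden \cite{Mad} and Garnek \cite[\S7]{Gar}.

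Section \ref{sec:def} fixes notation and states the results. Section \ref{sec:local} contains the estimate. Section \ref{sec:jumps} proves the corrected theorem, gives the counterexamples and locates the error in \cite{KK}. Section \ref{sec:app} treats cyclic covers and big actions.

\section{Definitions and main results}\label{sec:def}

\subsection{Ramification filtration}
Let $t$ be a uniformizer at $P$. The \emph{jump} of $\sigma\in G$ is $j(\sigma)=v_P(\sigma t-t)-1\geq1$, with $j(1)=\infty$. The ramification groups $G_l=\{\sigma: j(\sigma)\geq l\}$ are normal in $G=G_1$. Let $b_1<\dots<b_\mu$ be the finite values of $j$. Put $N_{\mu+1}=1$ and $M_0=|G|$, and for $1\leq i\leq\mu$ put
\[
N_i=G_{b_i},\qquad q_i=[N_i:N_{i+1}],\qquad M_i=|N_{i+1}|\,b_i .
\]
Write $X_i=X/N_i$. Let $g_i$ be its genus and $Q_i$ the image of $P$. We use three standard facts.

\begin{enumerate}
\item[(R1)] If $N$ is normal in $G$ and $\sigma\notin N$, the jump of $\sigma$ on $X/N$ is the mean of $j$ over the coset $\sigma N$ \cite[IV, Proposition 3]{Ser}. If $j>j(\sigma)$ on $N$, then $j$ is constant on this coset, because the $G_l$ are groups. In particular, the elements of $N_i\setminus N_{i+1}$ have jump $b_i$ on $X_{i+1}$.
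\item[(R2)] The groups $N_i/N_{i+1}$ are elementary abelian \cite[IV, \S2]{Ser}, and the jump of an automorphism of order $p$ is prime to $p$ \cite[Proposition 3.7.8]{Sti}. Hence $p\nmid b_i$.
\item[(R3)] The formulas of Hurwitz and Hilbert \cite[Theorems 3.4.13 and 3.8.7]{Sti} give $2g-2=-2|G|+\sum_{\sigma\neq1}(j(\sigma)+1)$.
\end{enumerate}
The last fact can be rewritten as
\begin{equation}\label{eq:genus}
2g-1+M_0=\sum_{\sigma\neq1}j(\sigma)=\sum_{i=1}^{\mu}(q_i-1)M_i .
\end{equation}
Applied to $X_i$, with the help of (R1), it reads
\begin{equation}\label{eq:genusi}
2g_i-1+[G:N_i]=D_i,\qquad\text{where}\quad D_i=\frac1{|N_i|}\sum_{l=1}^{i-1}(q_l-1)M_l .
\end{equation}

\subsection{Weierstrass semigroups}
Let $A$ be the ring of functions regular outside $P$. Write $\deg f=-v_P(f)$, so that $L(mP)=\{f\in A:\deg f\leq m\}$. An element of $A$ of negative degree is zero, and one of degree $0$ is a nonzero constant.

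The degrees of the nonzero elements of $A$ are the \emph{pole numbers}, and they form the semigroup $H(P)$. Exactly $g$ nonnegative integers, the \emph{gaps}, lie outside $H(P)$, and all of them are less than $2g$. The semigroup is \emph{symmetric} if $2g-1\notin H(P)$. Its \emph{minimal generators} are the positive elements that are not sums of two positive elements.

For a subgroup $N$ of $G$, the ring $A^N$ consists of the functions on $X/N$ regular outside the image of $P$. The pole order of $f\in A^N$ on that curve is $\deg f/|N|$.

\subsection{Representation filtration}
Let $K(m)$ be the kernel of the action of $G$ on $L(mP)$. These groups decrease from $K(0)=G$ to the trivial group. Let $\bar m_1<\dots<\bar m_n$ be the integers $m$ with $K(m)\neq K(m-1)$. They are pole numbers. Put
\[
K_1=G,\qquad K_{i+1}=K(\bar m_i),\qquad \lambda_i=\bar m_i/|K_{i+1}|\qquad(1\leq i\leq n).
\]
Each $\lambda_i$ is an integer, since $\bar m_i$ is the degree of a $K_{i+1}$-invariant function. In the notation of \cite{KK} one has $K_i=\ker\rho_{c_i}$, $\bar m_i=m_{c_i+1}$ and $|K_{i+1}|=p^{h_i}$.

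\subsection{Main results}
Theorem 13 of \cite{KK} makes the following assertions about every HKG-cover with $p\geq5$ and $g\geq2$.
\begin{enumerate}
\item[(W1)] Each $\bar m_i$ is a minimal generator of $H(P)$, and $p\nmid\lambda_i$.
\item[(W2)] If $G_1\neq G_2$, then $X/G_2\cong\PP^1$, the minimal generators are $\bar m_1,\dots,\bar m_n$, and $|G_2|=\bar m_1$ is the least positive pole number.
\item[(W3)] If $G_1=G_2$, the minimal generators are the $n+1$ distinct numbers $|G|,\bar m_1,\dots,\bar m_n$.
\item[(W4)] $H(P)$ is symmetric.
\end{enumerate}
Theorem 14 of \cite{KK} is the assertion
\begin{enumerate}
\item[(J)] $n=\mu$, and $\lambda_i=b_i$ and $K_i=N_i$ for all $i$.
\end{enumerate}

\begin{theorem}\label{thm:false}
For every odd $p$, each of {\rm(J)}, {\rm(W1)}, {\rm(W2)} and {\rm(W3)} fails for some HKG-cover with $G$ elementary abelian and $g\geq2$.
\end{theorem}

\begin{proof}
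See examples \ref{ex:1}, \ref{ex:2} and \ref{ex:3}.
\end{proof}

The missing hypothesis is
\begin{equation}\tag{$*$}
M_1,\dots,M_\mu\ \text{ are pole numbers, and }\ M_1<\dots<M_\mu .
\end{equation}

\begin{theorem}\label{thm:main}
Let $X\to X/G$ be any HKG-cover.
\begin{enumerate}
\item Each $\bar m_i$ is a minimal generator of $H(P)$, the curve $X/G_2$ is rational, and $H(P)$ is symmetric.
\item $H(P)=\langle M_0,\dots,M_\mu\rangle$ if and only if $M_1,\dots,M_\mu$ are pole numbers.
\item Assertion {\rm(J)} holds if and only if $(*)$ holds. In that case {\rm(W1)--(W4)} hold too.
\item One has
\[
2g-1+|G|\leq\sum_{i=1}^n\bigl([K_i:K_{i+1}]-1\bigr)\bar m_i ,
\]
with equality if and only if {\rm(J)} holds.
\end{enumerate}
\end{theorem}

\begin{proof}
Part (1) is proposition \ref{prop:general}, and part (2) follows from proposition \ref{prop:count}. Part (3) is proposition \ref{prop:J} together with corollary \ref{cor:W}. Part (4), on which nothing else depends, is proposition \ref{prop:ineq}.
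\end{proof}

By \eqref{eq:genusi}, the hypothesis of the next theorem involves only the numbers $b_i$ and $q_i$. Set $b_0=0$.

\begin{theorem}\label{thm:suff}
Suppose that, for every $i$ with $b_i>1$,
\[
q_i=p\qquad\text{and}\qquad b_i>p\cdot\max(b_{i-1},\,2g_i-1).
\]
Then $(*)$ holds, and hence so do {\rm(J)} and {\rm(W1)--(W4)}. This applies whenever $G$ is cyclic or $|G_2|=p$.
\end{theorem}

\begin{proof}
See proposition \ref{prop:AS} and corollaries \ref{cor:cyclic} and \ref{cor:G2}.
\end{proof}

\section{Pole orders at a totally ramified point}\label{sec:local}

\begin{lemma}\label{lem:local}
For $1\neq\sigma\in G$ and $f\in F^*$ we have
\[
\deg(\sigma f-f)\leq\deg f-j(\sigma),
\]
with equality if and only if $p\nmid\deg f$.
\end{lemma}

\begin{proof}
Write $\sigma t=t(1+ct^j+\cdots)$, with $j=j(\sigma)$ and $c\neq0$. For every integer $e$,
\[
\sigma t^e-t^e=ec\,t^{e+j}+O(t^{e+j+1}).
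\]
Apply this to each term of the Laurent expansion of $f$.
\end{proof}

The lemma holds equally on the quotient of $X$ by a normal subgroup of $G$, with pole orders and jumps computed there.

\begin{lemma}\label{lem:key}
Let $f\in A^{N_{i+1}}$ and $\sigma\in N_i\setminus N_{i+1}$. If $\deg f<M_i$, then $\sigma f=f$. If $\deg f=M_i$, then $\sigma f-f\in k^*$.
\end{lemma}

\begin{proof}
Apply lemma \ref{lem:local} on $X_{i+1}$, where $\sigma$ has jump $b_i$. In the first case $f$ has pole order less than $b_i$ there, so $\sigma f-f\in A$ has negative degree. In the second case its pole order is $b_i$, which is prime to $p$, so $\sigma f-f$ has degree $0$.
\end{proof}

\section{Comparing jumps}\label{sec:jumps}

We begin with the assertions that need no hypothesis. They are correctly stated in \cite{KK}, and the arguments for the first and third are essentially the ones given there.

\begin{proposition}\label{prop:general}
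Each $\bar m_i$ is a minimal generator of $H(P)$, the curve $X/G_2$ is rational, and $H(P)$ is symmetric.
\end{proposition}

\begin{proof}
Suppose that $\bar m_i=\deg(fh)$ with $f,h\in A$ nonconstant. Then $K_i=K(\bar m_i-1)$ fixes $f$ and $h$. It therefore acts trivially on $L(\bar m_iP)=k\,fh+L((\bar m_i-1)P)$, contrary to the definition of $\bar m_i$.

If $b_1>1$, then $G_2=G$. If $b_1=1$, then $G_2=N_2$, and \eqref{eq:genusi} gives $2g_2-1+q_1=q_1-1$. In both cases $X/G_2$ has genus $0$.

Write $A^G=k[x]$. The cover is unramified outside $P$, so $dx$ has divisor $(2g-2)P$. By Riemann--Roch, both $L((2g-2)P)$ and $L((2g-1)P)$ have dimension $g$.
\end{proof}

\subsection{The two filtrations}

\begin{proposition}\label{prop:J}
Assertion {\rm(J)} is equivalent to $(*)$.
\end{proposition}

\begin{proof}
If (J) holds, then $M_i=\bar m_i$ for $i\geq1$, and these are increasing pole numbers.

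Assume $(*)$. A function $f\in A$ with $\deg f<M_i$ satisfies $\deg f<M_l$ for $l=\mu,\mu-1,\dots,i$. Lemma \ref{lem:key}, applied in this order, shows that $f$ is fixed by $N_\mu,N_{\mu-1},\dots,N_i$. Hence
\[
K(m)\supseteq N_i\qquad\text{for } m<M_i .
\]
Choose $y_i\in A$ of degree $M_i$. It is fixed by $N_{i+1}$, because either $M_i<M_{i+1}$ or $i=\mu$. By lemma \ref{lem:key}, every element of $N_i\setminus N_{i+1}$ moves it. Since $L(M_iP)$ contains $y_1,\dots,y_i$, we get
\[
K(m)\subseteq N_{i+1}\qquad\text{for } m\geq M_i .
\]
So $K(m)$ drops exactly at $M_1,\dots,M_\mu$, and at $M_i$ it drops from $N_i$ to $N_{i+1}$. This is (J).
\end{proof}

\subsection{Structure of the Weierstrass semigroup}
Note that $|N_l|$ divides $M_0,\dots,M_{l-1}$, and that $M_l=|N_{l+1}|b_l$ with $p\nmid b_l$. So for $l\geq1$ and any integers $a_0,\dots,a_l$,
\begin{equation}\label{eq:div}
|N_l|\ \text{ divides }\ a_0M_0+\dots+a_lM_l\quad\Longleftrightarrow\quad q_l\mid a_l .
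\end{equation}

\begin{proposition}\label{prop:count}
If $M_1,\dots,M_\mu$ are pole numbers, then every pole number has the form
\begin{equation}\label{eq:normal}
a_0M_0+a_1M_1+\dots+a_\mu M_\mu,\qquad a_0\geq0,\quad 0\leq a_i<q_i\ \text{ for } i\geq1 .
\end{equation}
\end{proposition}

\begin{proof}
There are $q_1\cdots q_\mu=M_0$ sums $s$ of the form \eqref{eq:normal} with $a_0=0$. Any two are incongruent modulo $M_0$, by \eqref{eq:div} applied at the last index where their coefficients differ. Their remainders are therefore $0,1,\dots,M_0-1$. The number of nonnegative integers not of the form \eqref{eq:normal} is then
\[
\sum_s\Bigl\lfloor\frac{s}{M_0}\Bigr\rfloor
=\frac1{M_0}\sum_s s-\frac{M_0-1}2
=\frac12\sum_{i=1}^\mu(q_i-1)M_i-\frac{M_0-1}2=g,
\]
by \eqref{eq:genus}. The numbers \eqref{eq:normal} lie in $H(P)$, which has $g$ gaps, so they exhaust it.
\end{proof}

\begin{corollary}\label{cor:W}
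Condition $(*)$ implies {\rm(W1)--(W4)}.
\end{corollary}

\begin{proof}
By proposition \ref{prop:J} we have $\bar m_i=M_i$ and $\lambda_i=b_i$. Proposition \ref{prop:general} and (R2) now give (W1) and (W4). By proposition \ref{prop:count}, the only possible minimal generator besides $M_1,\dots,M_\mu$ is $M_0$.

If $b_1=1$, then $M_1=|G_2|$ and $M_0=q_1M_1$. As $X/G_2$ is rational, (W2) follows.

Let $b_1>1$. For (W3) we must show that $M_0\notin\langle M_1,\dots,M_\mu\rangle$. Otherwise write $M_0=a_1M_1+\dots+a_lM_l$ with all $a_i\geq0$ and $l$ as small as possible. By \eqref{eq:div}, $a_l$ is a positive multiple of $q_l$, so $q_lM_l\leq M_0$. The inequality is strict, since $q_lM_l=|N_l|b_l$ is not a power of $p$.

Now write $q_lM_l$ in the form \eqref{eq:normal}. The term $M_0$ is too large to occur. No $M_i$ with $i\geq l$ can be the last term that occurs, by \eqref{eq:div}, because $|N_i|$ divides $q_lM_l$. So $q_lM_l$ lies in $\langle M_1,\dots,M_{l-1}\rangle$, and then so does $M_0$. This contradicts the choice of $l$.
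\end{proof}

\subsection{The general case}
Without $(*)$, the equalities $\lambda_i=b_i$ give way to an inequality.

\begin{proposition}\label{prop:ineq}
We have $2g-1+|G|\leq\sum_{i=1}^n([K_i:K_{i+1}]-1)\bar m_i$, with equality if and only if {\rm(J)} holds.
\end{proposition}

\begin{proof}
A function in $A$ of degree $\bar m_i$ has pole order $\lambda_i$ on $X/K_{i+1}$, and each $\sigma\in K_i\setminus K_{i+1}$ moves it. By lemma \ref{lem:local}, the jump of $\sigma$ on that curve is at most $\lambda_i$. By (R1), this means that
\[
\sum_{\tau\in\sigma K_{i+1}}j(\tau)\leq\bar m_i .
\]
These cosets partition $G\setminus\{1\}$, so summing and using \eqref{eq:genus} gives the inequality. Under (J) it is the equality \eqref{eq:genus}.

Conversely, suppose that equality holds. Then $j$ has mean $\lambda_i$ on each coset above. Note that $\lambda_1<\dots<\lambda_n$ by definition. We show by descending induction that $j=\lambda_i$ on $K_i\setminus K_{i+1}$. Each coset contains some $\tau$ with $j(\tau)\leq\lambda_i$, while $j>\lambda_i$ on $K_{i+1}$ by induction. So $j$ is constant on the coset, by (R1), and equals $\lambda_i$ there. This description of $j$ gives (J).
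\end{proof}

\subsection{Examples}
Here $p$ is odd. In the first two examples, the displayed equations define a Galois extension $F/k(x)$ that is unramified over the affine line. Its group acts on the generators by translations and has order dividing $p^2$. Choose a place $P$ above $\infty$, and scale $\deg$ so that $\deg x=p^2$. In each case we find a function $z$ whose degree is an integer prime to $p$. This forces the ramification index to be $p^2$. Hence $|G|=p^2$, the cover is an HKG-cover, and $\deg=-v_P$.

The first example is a compositum of two Artin--Schreier extensions. The jumps of such composita are known \cite{AST} and are recalled in \cite{KK10}, but we compute them directly.

\begin{example}\label{ex:1}
Let $F=k(x,y,w)$, where
\[
y^p-y=x^{p+2},\qquad w^p-w=x^{2p+2}.
\]
Then $\deg y=p^2+2p$ and $\deg w=2p^2+2p$. The function $z=w-xy$ satisfies
\[
z^p=(w+x^{2p+2})-x^p(y+x^{p+2})=w-x^py .
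\]
The term $x^py$ has the larger degree, so $\deg z=p^2+p+2$.

For $\alpha,\beta\in\F_p$, the automorphism $\sigma\colon(y,w)\mapsto(y+\alpha,w+\beta)$ satisfies
\[
\sigma z-z=\beta-\alpha x .
\]
By lemma \ref{lem:local}, its jump is $p+2$ if $\alpha\neq0$, and $p^2+p+2$ if $\alpha=0\neq\beta$. Thus $\mu=2$, $M_1=\deg y$ and $M_2=\deg z$. Proposition \ref{prop:count} gives
\[
H(P)=\langle\,p^2,\ p^2+p+2,\ p^2+2p\,\rangle .
\]
In particular $g\geq p^2-1$.

Since $M_0<M_2<M_1<2M_0$, the first three pole numbers are the degrees of $1$, $x$ and $z$. The group $G$ fixes $1$ and $x$, and every $\sigma\neq1$ moves $z$. So $n=1\neq\mu$, and (J) fails. Also $G_1=G_2$, while the pole number $M_1$ is not in $\langle|G|,\bar m_1\rangle=\langle M_0,M_2\rangle$. So (W3) fails. The case $p=5$ is the example of the introduction.
\end{example}

\begin{example}\label{ex:2}
Let $F=k(x,y)$, where
\[
y^{p^2}-y=x^p+x^2 .
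\]
Then $\deg y=p$. The function $s=y^p-x$ satisfies $s^p=y+x^2$, so $\deg s=2p$. The function $z=s-y^2$ satisfies
\[
z^p=y+(y^p-s)^2-y^{2p}=y-2y^ps+s^2,
\]
so $\deg z=p+2$.

For $c\in\F_{p^2}^*$, the automorphism $y\mapsto y+c$ adds $c^p-c^2-2cy$ to $z$. By lemma \ref{lem:local} its jump is $2$. Thus $\mu=1$ and $M_1=b_1=2$, and \eqref{eq:genus} gives $g=(p^2-1)/2$. This is the number of gaps of $\langle p,p+2\rangle$, so
\[
H(P)=\langle p,\ p+2\rangle .
\]
The action on $L(pP)=k+ky$ is faithful, so $n=1$ and $\lambda_1=\bar m_1=p$. Hence (W1) and (J) fail. So does (W3), since $|G|=p^2$ is not a minimal generator.
\end{example}

\begin{example}\label{ex:3}
Let $F=k(x,y,w)$, where
\[
y^{p^2}-y=x^2,\qquad w^p-w=x .
\]
By lemma \ref{lem:local}, the extension $k(x,y)/k(x)$ has the single jump $2$, and $k(w)/k(x)$ has the single jump $1$. By (R1) the second is not contained in the first, so $G=\F_{p^2}\times\F_p$. The cover is unramified over the affine line. It is totally ramified at $\infty$, since $\PP^1$ has no nontrivial connected unramified cover.

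Let $N=\mathrm{Gal}(F/k(w))$. By (R1), $j=1$ outside $N$. For $1\neq\sigma\in N$, the other $p-1$ elements of the coset $\sigma\,\mathrm{Gal}(F/k(x,y))$ lie outside $N$. The mean of $j$ on this coset is $2$, so $j(\sigma)=p+1$. Thus $G_2=N$ has order $p^2$, and $g=(p^3-p)/2$. But $\deg y=2p<p^2$, so $|G_2|$ is not the least positive pole number, and (W2) fails.
\end{example}

\begin{remark}
Neither half of $(*)$ implies the other. In example \ref{ex:1} the $M_i$ are pole numbers in the wrong order, and in example \ref{ex:2} the single number $M_1$ is a gap. Moreover, the cover $y^{p^2}-y=x^2$ has the same group and ramification filtration as example \ref{ex:2}, yet it satisfies $(*)$ and has semigroup $\langle2,p^2\rangle$. So in general the filtered group determines neither $H(P)$ nor the validity of (J).
\end{remark}

\begin{remark}
The error in \cite{KK} lies in the proof of Lemma 24, on which Proposition 27 and both main theorems depend. There, generators of a function field are taken to generate the ring of functions regular outside the ramified point. In example \ref{ex:1} we have $F=k(x,z)$, but $y\notin k[x,z]$. Indeed, for $(\alpha,\beta)=(1,0)$ the operator $\sigma-1$ maps $k[x,z]$ into $xA$, whereas $\sigma y-y=1$. The same $\sigma$ has $\sigma z-z=-x$, which Proposition 27 of \cite{KK} asserts to be constant.
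\end{remark}

\section{Applications}\label{sec:app}

\subsection{Widely spaced jumps}

\begin{proposition}\label{prop:AS}
Suppose that $q_i=p$ and $b_i>p\max(b_{i-1},2g_i-1)$ whenever $b_i>1$. Then $(*)$ holds.
\end{proposition}

\begin{proof}
For $i\geq2$ we have $M_{i-1}=|N_{i+1}|\,p\,b_{i-1}<M_i$. It remains to show that each $M_i$ is a pole number. If $b_i=1$, then $i=1$ and $X_2$ is rational, so $M_1=|N_2|$ is a pole number.

Let $b_i>1$, and let $\sigma$ generate $N_i/N_{i+1}$. The extension of Dedekind rings $A^{N_{i+1}}/A^{N_i}$ is unramified, so its trace map $(\sigma-1)^{p-1}$ is surjective. Hence some $y\in A^{N_{i+1}}$ satisfies $\sigma y-y=1$. Choose such a $y$ with the least pole order $d$ at $Q_{i+1}$. By lemma \ref{lem:local}, $d\geq b_i$, with equality unless $p\mid d$.

If $p\mid d$, then $d/p>2g_i-1$, so $d/p$ is a pole number at $Q_i$. Subtracting a suitable element of $A^{N_i}$ from $y$ then lowers $d$ without changing $\sigma y-y$, a contradiction. So $d=b_i$, that is, $\deg y=M_i$.
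\end{proof}

\subsection{Cyclic covers}
The upper jumps of $G$ are $u_i=|G|^{-1}\sum_{\sigma\in G}\min(j(\sigma),b_i)$, by \cite[IV, \S3, Lemma 3]{Ser}. Equivalently,
\[
[G:N_i]\,u_i=b_i+D_i .
\]
If $G$ is cyclic, then every $q_i$ equals $p$ by (R2), and $u_{i+1}\geq pu_i$ by Schmid's conductor formula \cite{Sch}. The next corollary thus recovers the semigroup of a cyclic cover, known from \cite{Mad,KK10}.

\begin{corollary}\label{cor:cyclic}
If all $q_i$ equal $p$, and $u_{i+1}\geq pu_i$ for $1\leq i<\mu$, then the hypothesis of proposition \ref{prop:AS} is satisfied.
\end{corollary}

\begin{proof}
We have $D_1=0$ and $D_{i+1}=pD_i+(p-1)b_i$. Therefore
\begin{align*}
b_{i+1}-pD_{i+1}&=p^iu_{i+1}-(p+1)D_{i+1}\\
&\geq p^2(b_i+D_i)-(p+1)\bigl(pD_i+(p-1)b_i\bigr)=b_i-pD_i .
\end{align*}
By induction, $b_i-pD_i\geq b_1>0$. Finally $D_i\geq b_{i-1}$, and $D_i>2g_i-1$ by \eqref{eq:genusi}.
\end{proof}

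\subsection{Big actions}
An action with $g\geq2$ is \emph{big} if $|G|/g>2p/(p-1)$; see \cite{LM}. Such actions are the chief application in \cite{KK}. Those with $|G_2|=p$ are covered by the following corollary.

\begin{corollary}\label{cor:G2}
If $|G_2|=p$, then the hypothesis of proposition \ref{prop:AS} is satisfied.
\end{corollary}

\begin{proof}
If $b_1>1$, then $|G|=p$ and the claim is clear. Otherwise $\mu=2$, $q_2=p$ and $g_2=0$. All lower jumps are congruent modulo $p$ \cite[IV, Proposition 11]{Ser}, so $b_2\geq p+1>pb_1$.
\end{proof}

Bigness alone does not imply $(*)$, as the familiar analogue of the Suzuki curve shows.

\begin{example}
Let $q=p^3$, and let $X$ be given by $y^q-y=x^p(x^q-x)$. The maps
\[
(x,y)\mapsto(x+a,\ y+a^px+c),\qquad a,c\in\F_q,
\]
form a group $G$ of order $q^2$ with fixed field $k(x^q-x)$. Let $N$ be the subgroup defined by $a=0$.

The subextensions of degree $p$ of $F/k(x)$ are given by $z^p-z=\gamma(x^{p^3+p}-x^{p+1})$ with $\gamma\in\F_q^*$, and each has jump $p^2+1$. So $X\to X/G$ is an HKG-cover, and the elementary abelian group $N$ has the single jump $p^2+1$. The elements outside $N$ translate $x$, so they have jump $1$ by (R1).

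Now \eqref{eq:genus} gives $2g=(q-1)p^2$. Hence $|G|/g>2p$, and the action is big. However $M_1=p^3>M_2=p^2+1$, so (J) fails.
\end{example}

\end{document}
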